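\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A complete intersection theorem for the $\ell$-th largest degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a $t$-intersecting family $\F\subset\binom{[n]}{k}$ has degrees $d_1\ge\dots\ge d_n$. We determine the maximum of $d_\ell$ for all $k$, $t$ and $\ell$ when $n\ge Ck$, where $C$ is an absolute constant. For every $\eps>0$ and all $\ell\ge\ell_0(\eps)$, we determine it whenever $n\ge(1+\eps)(2k-t)$; the problem is trivial for $n\le 2k-t$. The extremal families interpolate between the Frankl families and the Hilton--Milner family. As consequences, we prove the conjecture of Frankl and Wang that $d_{k+2}\le\binom{n-t-1}{k-t-1}$ for $n>ckt$, and we show that for $t=1$ their bound on $d_{\ell+1}$ holds for all $n\ge Ck$, answering a question of Huang and Rao.
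\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}{k}$ be the collection of its $k$-subsets. A family $\F\subset\binom{[n]}{k}$ is \emph{$t$-intersecting} if any two members share at least $t$ elements, and \emph{intersecting} if this holds with $t=1$. For $T\subset[n]$ with $|T|=t+2r$, $r\ge0$, the \emph{Frankl family}
\[
\A(T)=\Bigl\{X\in\tbinom{[n]}{k}: |X\cap T|\ge t+r\Bigr\}
\]
is $t$-intersecting. Extending the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, the complete intersection theorem of Ahlswede and Khachatrian \cite{AK} says that for $n>2k-t$ the largest size $M(n,k,t)$ of a $t$-intersecting family is attained by a Frankl family.

The \emph{degree} $d_i=d_i(\F)$ counts the members of $\F$ through the point $i$. We label the points so that $d_1\ge\dots\ge d_n$, and ask how large $d_\ell$ can be. For $\ell\le t$ the answer is $M(n-1,k-1,t-1)$, read as $\binom{n-1}{k-1}$ if $t=1$. Indeed, the link of a point is $(t-1)$-intersecting, and the points of $T$ in a suitable $\A(T)$ attain this bound. So we assume $\ell>t$.

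For intersecting families with $n>2k$, Huang and Zhao \cite{HZ} proved $d_n\le\binom{n-2}{k-2}$. The other terms of the degree sequence were taken up by Frankl and Wang.

\begin{thm}[Frankl, Wang \cite{FW}]
Let $\F\subset\binom{[n]}{k}$ be $t$-intersecting, $k>t\ge1$. If $t=1$, $4\le\ell\le k$ and $n>2\ell^2k$, then
\begin{equation}\label{eq:FW1}
d_{\ell+1}(\F)\le\binom{n-2}{k-2}+\binom{n-\ell-1}{k-\ell}.
\end{equation}
For any $t$, if $n\ge\binom{t+2}{2}k^2$, then
\begin{equation}\label{eq:FW2}
d_{k+2}(\F)\le\binom{n-t-1}{k-t-1}.
\end{equation}
\end{thm}

They also proved \eqref{eq:FW1} for $\ell=2$, $n>2k$ and for $\ell=3$, $n\ge6k$. They asked for the range of validity of \eqref{eq:FW1}, and conjectured that \eqref{eq:FW2} holds for $n>ckt$ with an absolute constant $c$. Huang and Rao \cite{HR} made further progress for $t=1$. They showed that $d_{2k+1}\le\binom{n-2}{k-2}$ for all $n>2k$. For large $k$, they proved \eqref{eq:FW2} when $n>12k$, and \eqref{eq:FW1} when $\ell\ge\eps k$ and $n>C_\eps k$. They asked whether \eqref{eq:FW1} holds for $n>Ck$ with $C$ independent of $\ell$.

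All of these results concern ranges in which the largest family is the star $\A([t])$. Here we treat the general problem. The answer is given by the following families.

\begin{exam}\label{ex:H}
Let $T,L\subset[n]$ be disjoint, with $|T|=t+2r$ and $|L|=m\ge2$. Let $\HH(T,L)$ consist of the $k$-sets $X$ satisfying one of the following:
\begin{itemize}
\item[(a)] $|X\cap T|\ge t+r+1$;
\item[(b)] $|X\cap T|=t+r$ and $X\cap L\ne\emptyset$;
\item[(c)] $|X\cap T|=t+r-1$ and $L\subset X$.
\end{itemize}
This family is $t$-intersecting, and each point of $L$ has degree
\begin{equation}\label{eq:h}
h(r,m)=\sum_{j\ge t+r}\binom{t+2r}{j}\binom{n-t-2r-1}{k-1-j}
+\binom{t+2r}{r+1}\binom{n-t-2r-m}{k-t-r+1-m}.
\end{equation}
Exchanging a point of $L$ for a point of $T$ preserves membership, so the points of $T$ have degree at least $h(r,m)$.
\end{exam}

For $m=2$ this is the Frankl family $\A(T\cup L)$. For $t=1$ and $r=0$ it is the family of Frankl \cite{F87} that attains \eqref{eq:FW1}, and $m=k$ then gives the Hilton--Milner family. Almost the same families appear as tightness examples in the work of Ellis, Keller and Lifshitz \cite{EKL}. Put
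\[
D(n,k,t,\ell)=\max\{h(r,m): r\ge0,\ m\ge2,\ \ell\le t+2r+m\le n\}.
\]

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a constant $C$ with the following property. Let $1\le t<k$, $t<\ell\le n$ and $n\ge(1+\eps)(2k-t)$, and assume that $n\ge C(k-t)$ or $\ell\ge C$. Then every $t$-intersecting $\F\subset\binom{[n]}{k}$ satisfies
\[
d_\ell(\F)\le D(n,k,t,\ell).
\]
If equality holds, then there is a family $\HH(T,L)$ with $L\subset[\ell]\subset T\cup L$ such that $\F$ and $\HH(T,L)$ have the same members meeting $L$.
\end{thm}

By Example \ref{ex:H} the bound is attained. Thus the maximum of every $d_\ell$ is determined for all $t$ when $n\ge Ck$, with $C$ absolute, and for all $t\ge t_0(\eps)$ when $n\ge(1+\eps)(2k-t)$. Two special cases settle the conjecture of Frankl and Wang and the question of Huang and Rao.

\begin{cor}\label{cor:FW}
There is an absolute constant $c$ such that \eqref{eq:FW2} holds for all $k>t\ge1$, all $n>ckt$ and all $t$-intersecting $\F\subset\binom{[n]}{k}$.
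\end{cor}

\begin{cor}\label{cor:HR}
There is an absolute constant $C$ such that \eqref{eq:FW1} holds for all $2\le\ell\le k$, all $n\ge Ck$ and all intersecting $\F\subset\binom{[n]}{k}$. If $\ell\ge\ell_0(\eps)$, then $n\ge(2+\eps)k$ suffices.
\end{cor}

The proof does not use shifting. We view Frankl families as Hamming balls, locate the centre of a family with large $d_\ell$, and then remove the error term by an expansion argument. This passage from approximate to exact structure follows the general scheme of \cite{EKL}, whose stability theorem we use when $t$ is fixed and $k$ is linear in $n$. Two features of our problem go beyond that setting. The estimates must be uniform in $t$, and a family maximizing $d_\ell$ may have only about $\frac{k-t}{n}M(n,k,t)$ members.

Section \ref{sec:tools} develops tools for the biased measure, and Section \ref{sec:centre} applies them to uniform families. In Section \ref{sec:approx} we show that a family with large $d_\ell$ is almost contained in a Frankl family. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:exact}. Section \ref{sec:conc} discusses the hypotheses and what remains open.

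\section{The biased measure method}\label{sec:tools}

Let $0<p\le1/2$, $q=1-p$ and $x=p/q$. The measure $\mu_p$ on $2^{[n]}$ gives $W$ the weight $p^{|W|}q^{n-|W|}$, and $\E$ denotes expectation under $\mu_p$ unless another distribution is specified. An \emph{up-set} is a family closed under taking supersets. In the \emph{random disjoint pair} $(W,W')$, each point independently lies in $W$ with probability $p$, in $W'$ with probability $p$, and in neither with probability $q-p$.

The first lemma is proved by an induction in the style of Talagrand \cite{Tal}.

\begin{lem}\label{lem:cross}
Let $j$ be real and $\A,\B\subset2^{[n]}$. If $|A\cap B|\ge j$ for all $A\in\A$ and $B\in\B$, then $\mu_p(\A)^3\mu_p(\B)\le x^{3j}$.
\end{lem}

\begin{proof}
We may assume that both families are nonempty up-sets. If $n=0$, then $j\le0$ and the claim is clear. Otherwise let $a_0\le a_1$ and $b_0\le b_1$ be the measures of the sections without and with the point $n$. By induction, $a_1^3b_0\le x^{3j}$, $a_0^3b_1\le x^{3j}$ and $a_1^3b_1\le x^{3j-3}$. With $y=\max\{x,a_0/a_1\}\in[x,1]$, this gives
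\[
\mu_p(\A)^3\mu_p(\B)\le x^{3j}(p+qy)^3(q+py^{-3}).
\]
The factor after $x^{3j}$ is convex in $\log y$. It equals $1$ at $y=1$ and $8pq(1-2pq)\le1$ at $y=x$.
\end{proof}

\begin{lem}\label{lem:KK}
Let $V_1,V_2$ be disjoint. Let $\A$ have density $1-\delta$ among the sets with $u_i$ points in $V_i$, and let $\B$ have density $\beta$ among the sets with $v_i$ points in $V_i$ $(i=1,2)$. Suppose that every member of $\A$ meets every member of $\B$, and that $u_i\le\theta(|V_i|-v_i)$ for $i=1,2$, where $0<\theta\le1$. Then $\beta\le\delta^{1/\theta}$.
\end{lem}

\begin{proof}
First take one part, of size $m$, and put $w=m-v$. A nonempty family of $v$-sets has size $\binom yw$ for some real $y\in[w,m]$. Apply Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov} to the complements. It shows that at least $\binom yu$ sets of size $u$ are disjoint from some member. Their density is at least
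\[
\prod_{i<u}\frac{y-i}{m-i}\ge\Bigl(\prod_{i<w}\frac{y-i}{m-i}\Bigr)^{\theta},
\]
since the factors are non-increasing. The last product is the density of the family.

For two parts, let $\beta(Y)$ be the density of the fibre of $\B$ over $Y\subset V_1$, and let $Y$ be uniformly random. The one-part bound, first in $V_2$ and then in $V_1$, gives $\delta\ge\int_0^1\Pr(\beta(Y)^\theta>z)^\theta\,dz$. By Minkowski's inequality in $L^{1/\theta}$, this is at least $\beta^\theta$.
\end{proof}

The next argument is due to Dinur and Friedgut \cite{DF}.

\begin{lem}\label{lem:DF}
Let $u\ge1$, and let $\U$ be an up-set with $\mu_{1/2}(\U)\le1/2$. There is a set $J$, of size bounded in terms of $u$, such that $\U_0=\{W:W\setminus J\in\U\}$ satisfies $\mu_p(\U_0)\le p^u$ for all $p\le1/4$.
\end{lem}

\begin{proof}
By the Margulis--Russo formula, $\U$ has total influence at most $2$ at some $p'\in[1/4,1/2]$. Friedgut's junta theorem \cite{Fri} gives a family $\mathcal J$, depending on a bounded set $J$ of coordinates, with $\mu_{p'}(\U\sd\mathcal J)\le4^{-u-1}$. The event $\U_0\subset\U$ is independent of $\mathcal J$, and $\mu_{p'}(\mathcal J)\le3/4$. Hence $\mu_{1/4}(\U_0)\le\mu_{p'}(\U_0)\le4^{-u}$. Finally, $\log_p\mu_p(\U_0)$ is non-increasing in $p$ \cite[Theorem 2.38]{Gri}.
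\end{proof}

We now come to the tool that finds a centre. Call $f,f':2^{[n]}\to\mathbb R$ \emph{compatible} if $f(V)+f'(V')\ge|V\sd V'|$ for all $V,V'$. For $U\subset[n]$ put
\[
\Phi_p(f)=q^n\sum_Vx^{f(V)},\qquad \zeta_U(W)=f(U\sd W)-|W|.
\]
Then $\E x^{\zeta_U}=\Phi_p(f)$ for every $U$. The lemma below is a weighted relative of Kleitman's diameter theorem \cite{Kle}; see \cite{KL} for related stability results in the cube.

\begin{lem}\label{lem:centre}
For every $p_1<1/2$ there is $N\ge1$ such that the following holds for all $p\le p_1$ and all $n$. If $f$ is compatible with itself, then $\Phi_p(f)\le1$, and some $U\subset[n]$ satisfies $\E x^{\zeta_U/2}\ge\Phi_p(f)^N$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_p$, and let $\nu_f$ be the probability measure proportional to $x^f$. We predict the points of a set $V$ one at a time. Put $i$ in $P_f$ if, under $\nu_f$ and given that the trace on $[i-1]$ is $V\cap[i-1]$, the point $i$ is present with probability greater than $1/2$. The set of errors $W=V\sd P_f$ determines $V$ point by point, so $V\mapsto W$ is a bijection of $2^{[n]}$. We regard $P_f$ and $\xi_f=f(V)-|W|$ as functions of $W$. Note that $\E x^{\xi_f}=\Phi(f)$.

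For the random disjoint pair, let $\Delta=P_f(W)\sd P_{f'}(W')$ and
\[
Q(f,f')=\E\Bigl[\mathbf 1_{\Delta\cap(W\cup W')=\emptyset}\;x^{|\Delta|+\xi_f(W)+\xi_{f'}(W')}\Bigr].
\]
On the indicated event $|V\sd V'|=|W|+|W'|+|\Delta|$. So if $f,f'$ are compatible, then $\xi_f(W)+\xi_{f'}(W')\ge0$ on this event, and $Q(f,f')\le1$.

\medskip\noindent\textbf{Step 1:} There is an integer $N_0=N_0(p_1)$ such that $Q(f,f')\ge(\Phi(f)\Phi(f'))^{N_0}$ for all compatible $f,f'$.\smallskip

We use induction on $n$. For $n=0$ we have $Q=\Phi(f)\Phi(f')\le1$. Let $n\ge1$, and let $\alpha\le1/2$ be the $\nu_f$-probability that the prediction of the first point is wrong. Let $f_0$ be the restriction of $f$ to the half-cube where this prediction is right, and $f_1$ the restriction of $f-1$ to the other half-cube. Then
\[
\Phi(f_0)=\frac{1-\alpha}{q}\,\Phi(f),\qquad \Phi(f_1)=\frac{\alpha}{p}\,\Phi(f).
\]
Define $\alpha',f_0',f_1'$ in the same way.

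Suppose first that $f$ and $f'$ make different predictions for the first point. Then $f_0-1$ and $f_0'$ are compatible, and
\[
Q(f,f')=(q-p)x^2\,Q(f_0-1,f_0')\ge(q-p)x^2\Bigl(\frac{\Phi(f)\Phi(f')}{4pq}\Bigr)^{N_0}.
\]
This suffices for large $N_0$, because $x\ge pq$ and $4pq\le4p_1(1-p_1)<1$.

Suppose now that the predictions agree. The pairs $(f_0,f_0')$, $(f_1,f_0')$ and $(f_0,f_1')$ are compatible, and
\[
Q(f,f')=(q-p)Q(f_0,f_0')+pQ(f_1,f_0')+pQ(f_0,f_1').
\]
It is therefore enough to show $\E R^{N_0}\ge1$, where $R$ takes the values
\[
\frac{(1-\alpha)(1-\alpha')}{q^2},\qquad\frac{\alpha(1-\alpha')}{pq},\qquad\frac{(1-\alpha)\alpha'}{pq}
\]
with probabilities $q-p$, $p$, $p$. Expanding gives $\E R=1-(\alpha-p)(\alpha'-p)/q^2$. If $\E R\ge1$, Jensen's inequality applies. Otherwise $\alpha-p$ and $\alpha'-p$ have the same sign. By symmetry assume $z=|\alpha-p|\ge|\alpha'-p|$, so that $\E R\ge1-z^2/q^2$. If the sign is negative, the first value of $R$ is at least $1+z/q$. If it is positive, the second value is at least
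\[
\frac{\alpha(1-\alpha)}{pq}=1+\frac{z(q-\alpha)}{pq}\ge1+\frac{z(q-p)}{2pq}.
\]
In both cases $\E(R-1)_+^2\ge(q-p)^2z^2/(2q^2)$, where $y_+=\max\{y,0\}$. Since
\[
R^{N_0}\ge1+N_0(R-1)+\binom{N_0}{2}(R-1)_+^2,
\]
any $N_0\ge1+4/(1-2p_1)^2$ works.

\medskip\noindent\textbf{Step 2:} Choosing $U$.\smallskip

There is $\gamma=\gamma(p_1)\in(0,1)$ such that every $\phi\ge0$ satisfies
\begin{equation}\label{eq:hyp}
\E\,\phi(W)\phi(W')\le\bigl(\E\,\phi^{2/(1+\gamma)}\bigr)^{1+\gamma}.
\end{equation}
Indeed, in the $p$-biased Fourier basis the left side is $\sum_S(-x)^{|S|}\hat\phi(S)^2\le\|T_{\sqrt x}\phi\|_2^2$, where $T_\rho$ is the noise operator. The General Hypercontractivity Theorem \cite[Chapter 10]{OD} gives $\|T_\rho\phi\|_2\le\|\phi\|_{b/(b-1)}$ whenever $b>2$ and $\rho^2\le p^{1-2/b}/(b-1)$. For $\rho^2=x$ the condition reads $(b-1)p^{2/b}\le q$, and this holds for all $p\le p_1$ if $b$ is close to $2$.

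Write $\xi=\xi_f$ and $P=P_f$. Step 1 gives $\Phi(f)^{2N_0}\le Q(f,f)\le1$, so $\E x^{\xi/2}\le\Phi(f)^{1/2}\le1$. Let $I$ contain each point independently with probability $1-x$. Then two sets $P,P'$ agree on $I$ with probability $x^{|P\sd P'|}$. For $Y\subset I$ put $w_Y=\E[x^{\xi/2}\mathbf 1_{P\cap I=Y}]$, so that $\sum_Yw_Y\le1$.

On the event in the definition of $Q(f,f)$, the sum $\xi(W)+\xi(W')$ is nonnegative, so multiplying it by $(1+\gamma)/4$ can only increase $Q$. We then drop the indicator and apply \eqref{eq:hyp} to $\phi=x^{(1+\gamma)\xi/4}\mathbf 1_{P\cap I=Y}$. With H\"older's inequality this gives
\[
Q(f,f)\le\E_I\sum_Yw_Y^{1+\gamma}\le\Bigl(\E_I\sum_Yw_Y^2\Bigr)^{\gamma}.
\]
For independent $W,W''$ with law $\mu_p$,
\[
\E_I\sum_Yw_Y^2=\E\,x^{\xi(W)/2+\xi(W'')/2+|P(W)\sd P(W'')|}\le\max_U\E\,x^{\xi/2+|P\sd U|}.
\]
Since $|V\sd U|\le|W|+|P\sd U|$, we have
\[
\E\,x^{\xi/2+|P\sd U|}\le q^n\sum_Vx^{(f(V)+|V\sd U|)/2}=\E\,x^{\zeta_U/2}.
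\]
The lemma follows with $N=2N_0/\gamma$.
\end{proof}

\section{Large families have a centre}\label{sec:centre}

From now on $0<\eps\le1$ is fixed, $k>t$, $n$ is large and $n\ge(1+\eps)(2k-t)$. We put
\[
s=k-t,\qquad g=n-2k+t,\qquad p=s/n,\qquad M=M(n,k,t),
\]
with $q$ and $x$ as before. Then $p\le1/(2+2\eps)$, $g\ge\eps n/2$ and $g\ge\eps t$. The letters $c,C$ denote positive constants depending on $\eps$, which may change from line to line.

Let $S(U,h)$ and $B(U,h)$ be the families of $k$-sets $X$ with $|X\sd U|=h$ and $|X\sd U|\le h$, respectively. Two $k$-sets share at least $t$ points exactly when their distance is at most $2s$. For $|T|=t+2r$ we have $\A(T)=B(T,s)$, and
\begin{equation}\label{eq:sphere}
|S(T,s+2j)|=\binom{t+2r}{r+j}\binom{n-t-2r}{s-r+j}.
\end{equation}
Let $a_r=|\A(T)|$, and let $a_r^+$ and $a_r^-$ be the degrees in $\A(T)$ of a point inside and outside $T$. Thus $a_r^-$ is the sum in \eqref{eq:h}, and $h(r,2)=a_{r+1}^+$.

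Suppose that the members of $S(U,h)$ miss $u$ points of $U$ and have $v$ points outside $U$, where $u+v=h\le s$. Then $|U|-u\ge t+u$ and $n-|U|-v\ge g+v$. Hence passing from $S(U,h)$ to $S(U,h-2)$ multiplies the size, and each degree, by at most $s/(s+g)\le1-c$. We will use the following consequences for such $U$ and $h$.
\begin{itemize}
\item[(B1)] The size and the degrees of $B(U,h)$ are at most $C$ times those of $S(U,h)$.
\item[(B2)] A point outside $U$ has degree at most $Cp\,|B(U,h)|$ in $B(U,h)$.
\end{itemize}
From (B1) and \eqref{eq:sphere} we also get
\begin{equation}\label{eq:ratio}
a_r\le Cp\,\frac{t+r}{r}\,a_{r-1}\qquad(1\le r\le s).
\end{equation}

\begin{lem}\label{lem:transfer}
Let $K$ be an integer, $\G\subset S(U,s+K)$, and let $\U$ be an up-set containing $X\sd U$ for all $X\in\G$. For every $\gamma\in(0,1)$,
\[
|\G|\le C_\gamma(1+K_+)\,x^{-K}\mu_p(\U)^{1-\gamma}M.
\]
Moreover, $a_r^-\ge cpM$ for some $r\le s$.
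\end{lem}

\begin{proof}
Let $Z$ be binomial with parameters $m,p$. Put $\lambda=mp$, $\pi(u)=\Pr(Z=u)$ and $P=\Pr(Z\ge u)$. We first check that
\begin{equation}\label{eq:bin}
\sqrt{1+\lambda}\;\pi(u)\le C_\gamma P^{1-\gamma}.
\end{equation}
We may assume $\lambda>100$. Let $z=\max\{1,(u-\lambda)/\sqrt\lambda\}$. Chernoff's bound gives $P\le Ce^{-cz}$, so it suffices to show $\sqrt\lambda\,\pi(u)\le CzP$. This is clear if $z\ge\sqrt\lambda/10$. Otherwise $\pi(i+1)/\pi(i)\ge1-6z/\sqrt\lambda$ for $u\le i\le u+\sqrt\lambda/z$, and it follows by summing these terms.

Put $M_0=p^{-s}q^{s-n}/\sqrt{s(1+pt)}$. Assume $\G\ne\emptyset$, let $m=|U|$, and let $\alpha$ be the density of $\G$ in its sphere. All sets $X\sd U$ have the same numbers $u,v$ of points inside and outside $U$. Let $\pi_1,P_1$ and $\pi_2,P_2$ be the above quantities for $(m,u)$ and $(n-m,v)$. Then
\[
|\G|\,x^Kp^sq^{n-s}=\alpha\pi_1\pi_2,\qquad\mu_p(\U)\ge\alpha P_1P_2.
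\]
For the inequality, condition on the random set having at least $u$ and $v$ points in the two parts, and choose uniformly random subsets of these sizes. Also $m\ge t-K$ and $n-m\ge g-K$, and one of these two sizes is at least $n/2$. Therefore
\[
(1+pm)(1+p(n-m))\ge cs(1+pt)/(1+K_+).
\]
With \eqref{eq:bin}, this proves the first assertion with $M_0$ in place of $M$. Summing over $K\le0$ gives $a_r\le CM_0$ for all $r$, so $M\le CM_0$.

Finally let $r=\lfloor pt/(1-2p)\rfloor$ and $m=t+2r$. Then $m\le n$ and $r=\lfloor pm\rfloor\le s$. Hence $n-m\ge g$ and $s-r=\lceil p(n-m)\rceil$. By Stirling's formula, the corresponding probabilities satisfy $\pi_1\ge c/\sqrt{1+pt}$ and $\pi_2\ge c/\sqrt s$. So $M\ge|S([m],s)|\ge cM_0$ and $a_r^-\ge p\,|S([m],s)|\ge cpM$.
\end{proof}

To a nonempty $t$-intersecting family $\F$ we attach the function
\[
f(V)=s+\min_{X\in\F}|V\sd X|.
\]
It is compatible with itself by the triangle inequality. Given $U$, let $\F_K=\F\cap S(U,s+K)$, and let $\U_K$ be the up-set generated by the sets $X\sd U$ with $X\in\F_K$. The definition of $f$ and its compatibility give
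\begin{equation}\label{eq:zeta}
\zeta_U\le-K\ \text{ on }\U_K,\qquad 2|W\cap W'|\ge-\zeta_U(W)-\zeta_U(W')\ \text{ for all }W,W'.
\end{equation}

\begin{lem}\label{lem:local}
If $\F$ is $t$-intersecting and $|\F|=\delta M>0$, then some $U$ satisfies
\[
|\F\setminus B(U,s+K)|\le C\delta^{-C}x^{K/4}M\qquad\text{for all }K\ge0.
\]
\end{lem}

\begin{proof}
Let $\Phi=\Phi_p(f)$, and take $U$ from Lemma \ref{lem:centre}. Define $v$ by $x^v=\Phi^{2N}/4$, and let $\A=\{W:\zeta_U(W)\le v\}$. Then $\E[x^{\zeta_U/2}\mathbf 1_\A]\ge\Phi^N/2$, so $\mu_p(\A)\ge x^v$ by Cauchy--Schwarz. By \eqref{eq:zeta} and Lemma \ref{lem:cross} with $j=(K-v)/2$, we get $\mu_p(\U_K)\le x^{3K/2-9v/2}$. Lemma \ref{lem:transfer} with $\gamma=1/9$ now gives
\begin{equation}\label{eq:tail}
|\F_K|\le C\Phi^{-8N}x^{K/4}M\qquad(K\ge0).
\end{equation}

It remains to bound $\Phi$ from below. By \eqref{eq:zeta}, $\Phi\ge x^{-K}\mu_p(\U_K)$. Hence, for every integer $K$,
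\begin{equation}\label{eq:tail2}
|\F_K|\le C_\gamma(1+K_+)\,x^{-\gamma K}\Phi^{1-\gamma}M.
\end{equation}
Take $\omega=1/(32N)$ and $\gamma=\omega/8$. For $K\ge0$ take the geometric mean of \eqref{eq:tail} and \eqref{eq:tail2} with weights $\omega$ and $1-\omega$. For $K<0$ use \eqref{eq:tail2} alone. In both cases $|\F_K|\le C(1+|K|)x^{\gamma|K|}\Phi^{1/2}M$. Summing over $K$ gives $\Phi\ge c\delta^2$, and the lemma follows from \eqref{eq:tail}.
\end{proof}

For small $p$ we need to describe families of size about $pM$.

\begin{lem}\label{lem:cover}
Let $p\le1/4$ and let $\F$ be $t$-intersecting. All but $Cp^2M$ members of $\F$ lie in one Frankl family, or in four nonempty balls $B(U_i,s-1)$. In the second case $|U_i|\equiv t+1\pmod 2$, the centres agree outside a $3$-set $R$, and their traces on $R$ are its four even subsets or its four odd subsets.
\end{lem}

\begin{proof}
Assume $|\F|\ge p^2M$. By Lemmas \ref{lem:transfer} and \ref{lem:local}, there are $U$ and a constant $K_0$ such that all but $Cp^2M$ members lie in the families $\F_K$ with $-1\le K\le K_0$. Put $u=2K_0+4$. Call a set $Y$ with $|Y|\le u$ a \emph{$K$-kernel} if
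\[
\mu_{1/2}\{W:(W\setminus S)\cup Y\in\U_K\}>1/2
\]
for every set $S$ of at most $u$ points outside $Y$. If $Y$ is not a $K$-kernel, Lemma \ref{lem:DF} gives a bounded set $J_Y$, disjoint from $Y$, such that the up-set $\mathcal R_Y=\{W:(W\setminus J_Y)\cup Y\in\U_K\}$ has $\mu_p(\mathcal R_Y)\le p^u$.

For each $K$, form a tree with root $\emptyset$ in which a non-kernel $Y$ with $|Y|<u$ has the children $Y\cup\{j\}$, $j\in J_Y$. This tree has bounded size. For $X\in\F_K$, descend the tree within $X\sd U$ for as long as possible, and let $Y$ be the last node. Then $Y$ is a $K$-kernel, or $|Y|=u$, or $X\sd U\in\mathcal R_Y$. In the last two cases $X\sd U$ lies in a fixed up-set of measure at most $Cp^u$. By Lemma \ref{lem:transfer} with $\gamma=1/2$, these cases account for at most $Cp^2M$ members. In the first case $X\in S(U\sd Y,s-a)$, where $a=|Y|-K$.

Let $Y$ be a $K$-kernel and $Y'$ a $K'$-kernel, possibly the same. Apply the definition with $S=Y'\setminus Y$ and $S'=Y\setminus Y'$. Two families of $\mu_{1/2}$-measure greater than $1/2$ contain a pair of complementary sets. So some member of $\U_K$ meets some member of $\U_{K'}$ exactly in $Y\cap Y'$. By \eqref{eq:zeta}, $2|Y\cap Y'|\ge K+K'$, that is,
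\[
|Y\sd Y'|\le a+a'.
\]
In particular $a\ge0$. Discard the empty spheres, and also those with $a\ge2$, whose total size is at most $Cp^2M$. If some remaining sphere has $a=0$, then its ball is a Frankl family containing all the others.

Otherwise all radii equal $s-1$. The centres then have size congruent to $t+1$ modulo $2$, and are pairwise at distance $2$. Taking the symmetric difference with one centre turns the others into pairwise intersecting $2$-sets. If these have a common point, then all centres are at distance $1$ from one set $T$, and $B(T,s)$ contains all the spheres. If not, they form a triangle, which is the second alternative.
\end{proof}

\section{A large $\ell$-th degree forces an approximate Frankl family}\label{sec:approx}

Write $D=D(n,k,t,\ell)$. By its definition and Lemma \ref{lem:transfer},
\begin{equation}\label{eq:D}
D\ge a_r^-\ \text{ for all }r\le s,\qquad D\ge a_r^+\ \text{ if }\ell\le t+2r\le n,\qquad D\ge cpM.
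\end{equation}

In this section and the next we consider a sequence of parameters and $t$-intersecting families with $d_\ell(\F)\ge D$ and $\max\{n/s,\ell\}\to\infty$. Asymptotic notation refers to this sequence, constants may depend on it, and we pass to subsequences freely. We may thus assume that we are in one of three regimes:
\begin{itemize}
\item[(I)] $p\to0$;
\item[(II)] $p\to p_*\in(0,1/2)$ and $t\to\infty$;
\item[(III)] $p\to p_*\in(0,1/2)$, $t$ is constant and $\ell\to\infty$.
\end{itemize}

In regime (II), if $|T|=t+2r$ with $r\in\mathbb Z$, and $|S(T,s+2j)|\ge cM$ for some fixed $j$, then
\begin{equation}\label{eq:dens}
\frac{r}{t+2r}\to p_*,\qquad\frac{s-r}{n-t-2r}\to p_*.
\end{equation}
To see this, note that $|T|\ge t-2j$ and $n-|T|\ge g-2j\ge cn$. In the notation of the proof of Lemma \ref{lem:transfer}, $\pi_1\pi_2\ge c/\sqrt{tn}$ and $\pi_2\le C/\sqrt n$. So $\pi_1\ge c/\sqrt{|T|}$ and $\pi_2\ge c/n$, and Chernoff's bound gives \eqref{eq:dens}.

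For regime (III) we quote the following result.

\begin{thm}[Ellis, Keller, Lifshitz \cite{EKL}]\label{thm:EKL}
For all $t\ge1$ and $\eta>0$ there is $C$ such that the following holds for all positive integers $n,k,d$ with $\eta n<k<(1/2-\eta)n$. If $\F\subset\binom{[n]}k$ is $t$-intersecting and $|\F|>M(n,k,t)-\frac1C\binom{n-d}{k}$, then $|\F\setminus\A(T)|<C\binom{n-d}{k-d}$ for some $T$ with $|T|=t+2r$ and $r\le C$.
\end{thm}

\begin{prop}\label{prop:approx}
Along a subsequence, there are sets $T$ of size $t+2r$ such that $|\F\setminus\A(T)|=o(D)$. In regime {\rm(I)} the error is $O(\sqrt p\,D)$. In regime {\rm(III)}, $r$ is constant, and $r=0$ if $t=1$.
\end{prop}

\begin{proof}
\textbf{Regime (I).} Apply Lemma \ref{lem:cover}. Since $p^2M=O(pD)$, only its second alternative needs attention. Each of the four balls has size $O(pM)$. By (B2), a point outside all four centres has degree $O(p^2M)<D$ in $\F$. Hence $[\ell]\subset\bigcup U_i$. A largest centre $U$ therefore satisfies $\ell\le|U|+1$. It has two more points than a smallest centre, so $|U|=t+2r+3$ with $0\le r\le s-2$. Let
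\[
y=|S(U,s-1)|=\binom{t+2r+3}{r+1}\binom{n-t-2r-3}{s-r-2}.
\]
By \eqref{eq:D},
\begin{align*}
D&\ge a_{r+2}^+\ge\binom{t+2r+3}{r+2}\binom{n-t-2r-4}{s-r-2}\ge c\,\frac{t+r}{r+1}\,y,\\
D&\ge a_r^-\ge\binom{t+2r}{r}\binom{n-t-2r-1}{s-r-1}\ge\frac cp\cdot\frac{r+1}{t+r}\,y.
\end{align*}
Multiplying gives $y=O(\sqrt p\,D)$, so by (B1) we may discard $B(U,s-1)$. The other three centres are at distance $1$ from a common set $T$, and their balls lie in $\A(T)$.

\medskip\noindent\textbf{Regime (II).} Here $|\F|\ge D\ge cM$. Take $U$ from Lemma \ref{lem:local}. After changing at most two points, we may assume that $1\in U$ and $|U|=t+2r$. The number of members of $\F$ whose distance from $U$ differs from $s$ by more than $K$ is $O(x^{K/4}M)$. Hence \eqref{eq:dens} applies to $U$. By \eqref{eq:sphere}, for every fixed $j$,
\[
|S(U,s+2j)|\sim(1-x^2)x^{-2j}a_r,\qquad a_r^-\sim pa_r,\qquad a_{r+j}^+\sim qa_r,\qquad a_r\ge cM.
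\]

Suppose that $\ell-|U|\to\infty$, and put $I=[\ell]\setminus U$. By Chebyshev's inequality in each sphere, all but $o(M)$ members $X$ of $\F$ have $|X\cap I|\le(p+o(1))|I|$. Averaging degrees over $I$ gives $a_r^-\le D\le p|\F|+o(M)$, so $|\F|\ge(1-o(1))a_r$. In this case let $\alpha_j$ be the density of $\F$ in $S(U,s+2j)$.

Otherwise we may assume that $\ell-|U|$ is bounded above. Then $d_1\ge D\ge(q-o(1))a_r$ by \eqref{eq:D}. In this case let $\alpha_j$ be the density of $\F$ among the members of $S(U,s+2j)$ that contain $1$.

In both cases, if $j_0\to\infty$ slowly enough, then
\[
(1-x^2)\sum_{|j|\le j_0}x^{-2j}\alpha_j\ge1-o(1).
\]
Choose $p'\ge p$ tending to $p_*$ so slowly that, for each fixed $j$, a $\mu_{p'}$-random set has at least $r+j$ points in $U\setminus\{1\}$ and at least $s-r+j$ points outside $U$ with probability $1-o(1)$. This is possible by \eqref{eq:dens}. As in Lemma \ref{lem:transfer}, $\mu_{p'}(\U_{2j})\ge\alpha_j-o(1)$. Put $y=p'/(1-p')$. By \eqref{eq:zeta},
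\[
y^{\zeta_U}\ge(1-y^2)\sum_jy^{-2j}\mathbf 1_{\U_{2j}}.
\]
Taking expectations under $\mu_{p'}$ gives $\Phi_{p'}(f)\ge1-o(1)$.

Lemma \ref{lem:centre} now provides $T$ with $\E_{\mu_{p'}}(y^{\zeta_T/2}-1)^2\to0$. Since $\zeta_T$ is integer-valued, $\B=\{W:\zeta_T(W)\le0\}$ has $\mu_{p'}(\B)\to1$. From here on, form the up-sets $\U_K$ with respect to $T$. For $K\ge1$, members of $\U_K$ and $\B$ share at least $K/2$ points, by \eqref{eq:zeta}. The random disjoint pair and Lemma \ref{lem:cross} give
\[
\mu_p(\U_K)\le\mu_{p'}(\U_K)\le\min\{1-\mu_{p'}(\B),\,2y^{3K/2}\}.
\]
Apply Lemma \ref{lem:transfer} with $\gamma=1/9$ and sum over $K\ge1$. Since $y^{4/3}/x\le1-c$, we obtain $|\F\setminus B(T,s)|=o(M)$. If $|T|\not\equiv t\pmod2$, then $B(T,s)=B(T,s-1)$, and we replace $T$ by $T\sd\{1\}$.

\medskip\noindent\textbf{Regime (III).} Here $M\ge c\binom nk$. By Chebyshev's inequality, $a_r=o(M)$ if $r\to\infty$. So $M=a_r$ for a bounded $r$, and $D\ge a_r^-\sim pM$. Averaging degrees over $[\ell]$ as above gives $D\le p|\F|+o(M)$. Thus $|\F|\sim M$, and Theorem \ref{thm:EKL}, with $d\to\infty$ slowly, gives $T$. If $t=1$, then $a_r\sim M$ forces $r=0$, because
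\begin{equation}\label{eq:maj}
\Pr\bigl(\mathrm{Bin}(2r+1,p_*)\ge r+1\bigr)<p_*\qquad(r\ge1,\ 0<p_*<1/2).
\end{equation}
This completes the proof.
\end{proof}

\section{Determining the $\ell$-th largest degree}\label{sec:exact}

We now show that members outside $\A(T)$ cost more degree than they contribute. For $|T|=t+2r$ and $i\in[n]$, let $\Omega=\{X\in S(T,s):i\in X\}$. Call the sequence of pairs $(T,i)$ \emph{good} if $|\Omega|\ge cp^2M$ and, in addition,
\begin{itemize}
\item in regime (I), $r\le p^{1/4}(t+r)$;
\item in regime (III), $i\notin T$, $r$ is constant, and $r=0$ if $t=1$.
\end{itemize}
For a good pair in any regime, $t=1$ eventually implies $r=0$.

\begin{lem}\label{lem:expand}
Let $(T,i)$ be good. Suppose that at most $\delta|\Omega|$ members of $\A(T)$ containing $i$ are missing from $\F$, where $0<\delta\to0$. Put
\[
\EE_1=\{X\in\F\cap S(T,s+2):i\notin X\sd T\},\qquad \EE_j=\F\cap S(T,s+2j)\quad(j\ge2).
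\]
Then $|\EE_1|=O(p\delta^{1+c}|\Omega|)$ and $\sum_{j\ge1}|\EE_j|=o(\delta|\Omega|)$.
\end{lem}

\begin{proof}
\textbf{Step 1:} For each fixed $j$, $|\EE_j|=O(p\delta^{1+c}|\Omega|)$.\smallskip

If $X\in\EE_j$ and $Z\in\F\cap\Omega$, then $|X\sd Z|\le2s$, so $X\sd T$ and $Z\sd T$ share at least $j$ points. In particular they share a point other than $i$. Split $\EE_j$ according to whether $i\in X$. Apply Lemma \ref{lem:KK} to the traces of the sets $Z\sd T$ and $X\sd T$ on
\[
V_1=T\setminus\{i\},\qquad V_2=[n]\setminus(T\cup\{i\}).
\]
Its condition on $V_1$ holds if $r=0$ or $r\le\theta(t+r-j-1)$. Its condition on $V_2$ holds if $s-r\le\theta(g+s-r-j-1)$. We may therefore take $\theta=O(p^{1/4})$ in regime (I). We may take $\theta=x+o(1)$ in regime (II), by \eqref{eq:dens}, and in regime (III) when $r=0$. By Lemma \ref{lem:transfer},
\[
|\EE_j|\le\delta^{1/\theta}|S(T,s+2j)|=O(\delta^{1/\theta}p^{-2j-2}|\Omega|).
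\]
This gives the claim in these cases, since in regime (I) the factor $\delta^{1/\theta-2}$ is smaller than every fixed power of $p$.

There remains regime (III) with $r\ge1$, so $t\ge2$. Fix the trace $P=X\cap T$, of size $t+r-j$. Choose $Q\subset T$ with $|Q|=t+r$ and $|P\cap Q|=(t-j)_+$. Among the members of $\Omega$ with trace $Q$, the family $\F$ has density $1-O(\delta)$. Each such member of $\F$ must meet $X$ in $V_2$, because $i\notin X$ if $j=1$, and $|P\cap Q|\le t-2$ if $j\ge2$. Apply Lemma \ref{lem:KK} to the single part $V_2$, and sum over the boundedly many traces $P$.

\medskip\noindent\textbf{Step 2:} A comparison of densities.\smallskip

Let $j\ge2$ and $S(T,s+2j)\ne\emptyset$. Then $j\le t+r$, so $t\ge2$. Let $\Gamma$ be the group of permutations fixing the point $i$ and the set $T$, and let $\Sigma$ be one of its at most two orbits on $S(T,s+2j)$. For $j'\ge0$ let $\Omega_{j'}=\{Z\in S(T,s-2j'):i\in Z\}$. We claim that if $\Omega_{j'}\ne\emptyset$ and $2\le j-j'\le t+g-2$, then
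\begin{equation}\label{eq:bireg}
\frac{|\F\cap\Sigma|}{|\Sigma|}\le\frac{|\Omega_{j'}\setminus\F|}{|\Omega_{j'}|}.
\end{equation}
Indeed, for $X\in\Sigma$ the minimum of $|X\cap Z|$ over $Z\in S(T,s-2j')$ is
\[
(t-j+j')_++(j-j'-g)_+\le t-2.
\]
Requiring $i\in Z$ raises this minimum by at most one. Join $X\in\Sigma$ to $Z\in\Omega_{j'}$ when $|X\cap Z|<t$. This bipartite graph has an edge, and it is biregular because $\Gamma$ is transitive on both sides. The neighbours of $\F\cap\Sigma$ lie outside $\F$, so counting edges proves \eqref{eq:bireg}.

\medskip\noindent\textbf{Step 3:} The range $2\le j\le t+g-2$.\smallskip

By \eqref{eq:bireg} with $j'=0$, the density $\beta$ of $\F$ in $\Sigma$ is at most $\delta$. Take $b=\lfloor1/(2\delta)\rfloor$ independent uniformly random elements $\sigma_1,\dots,\sigma_b$ of $\Gamma$, and put
\[
\G=\bigcap_{\nu}\sigma_\nu(\F\cap\Omega),\qquad\G'=\bigcup_{\nu}\sigma_\nu(\F\cap\Sigma).
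\]
We always have $|\G|\ge|\Omega|/2$. The expected density of $\G'$ in $\Sigma$ is $1-(1-\beta)^b\ge b\beta/2$, so we can fix a choice with $|\G'|\ge|\F\cap\Sigma|/(8\delta)$.

Let $\U,\U'$ be the up-sets generated by the symmetric differences of $T$ with the members of $\G,\G'$. Any member of $\U$ shares at least $j$ points with any member of $\U'$. Lemma \ref{lem:transfer} with $\gamma=1/2$ gives $\mu_p(\U)\ge cp^4$. So $\mu_p(\U')\le Cp^{-12}x^{3j}$ by Lemma \ref{lem:cross}. Lemma \ref{lem:transfer} with $\gamma=1/9$ now gives $|\G'|\le Cp^{-13}x^{j/2}|\Omega|$. Therefore
\[
|\EE_j|\le Cp^{-13}x^{j/2}\,\delta|\Omega|,
\]
with $C$ independent of $j$. Since $x\le\min\{2p,1-c\}$, the sum over $j>j_0$ in this range is an arbitrarily small multiple of $\delta|\Omega|$ when $j_0$ is a large constant. Together with Step 1, this shows that all $j\le t+g-2$ contribute $o(\delta|\Omega|)$.

\medskip\noindent\textbf{Step 4:} The range $j>t+g-2$.\smallskip

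If such a sphere is nonempty, then $r\ge g-1\ge cn$, so we are in regime (II). Put $j'=j-(t+g-2)$, $m=t+2r$, $u=t+r-j\ge0$ and $v=g+s-r-j\ge0$. By \eqref{eq:sphere},
\[
|S(T,s+2j)|=\binom mu\binom{n-m}{v},\qquad|S(T,s-2j')|=\binom{m}{u+g-2}\binom{n-m}{v+t-2}.
\]
Here $u+g-2\le r\le(1/2-c)m$ by \eqref{eq:dens}, and $1\le v+t-2\le s-r\le(n-m)/2$. So the second sphere is at least $(1+c)^{g-2}$ times as large as the first, and $\Omega_{j'}$ makes up at least a $1/n$ fraction of it. By \eqref{eq:bireg},
\[
|\EE_j|\le n(1+c)^{2-g}\,|\Omega_{j'}\setminus\F|.
\]
The families $\Omega_{j'}\setminus\F$ have total size at most $\delta|\Omega|$, so this range also contributes $o(\delta|\Omega|)$.
\end{proof}

\begin{lem}\label{lem:exact}
Let $L$ be disjoint from $T$, with $|L|\ge2$, and let $(T,i)$ be good for $i\in L$. Suppose that every point of $L$ has degree at least $h(r,|L|)$ in $\F$, and that $\EE=\F\setminus(\A(T)\cup\HH(T,L))$ has size $o(|\Omega|)$. Then eventually $\F$ and $\HH(T,L)$ have the same members meeting $L$.
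\end{lem}

\begin{proof}
Let $i\in L$. Every member of $\A(T)$ through $i$ belongs to $\HH(T,L)$. By the degree assumption, at most $|\EE|$ members of $\HH(T,L)$ through $i$ are missing from $\F$. So it suffices to prove $\EE=\emptyset$.

If this fails along a subsequence, then Lemma \ref{lem:expand} applies to any choice of $i\in L$, with $\delta=|\EE|/|\Omega|$. It shows that only $o(|\EE|)$ members of $\EE$ lie outside $S(T,s+2)$. No member of $\EE\cap S(T,s+2)$ contains $L$.

Put $w=\lceil\log_2(p^{-4}\delta^{-2})\rceil$, and choose $L'\subset L$ of size $\min\{w,|L|\}$. Apply Lemma \ref{lem:expand} to the point of $L'$ that is missed by the most members of $\EE\cap S(T,s+2)$. The number of these members not containing $L'$ is then $O(wp\delta^{1+c}|\Omega|)=o(|\EE|)$. A member containing $L'$ can exist only if $|L'|=w$. Since $s-r+1\le(n-|T|)/2$, the number of such members is at most
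\[
2^{-w}|S(T,s+2)|=O(2^{-w}p^{-4}|\Omega|)=O(\delta^2|\Omega|)=o(|\EE|).
\]
Altogether $|\EE|=o(|\EE|)$, which is impossible.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
It suffices to show that $d_\ell(\F)\ge D$ implies the structure in the last sentence of the theorem, since that structure gives $d_\ell(\F)\le h(r,|L|)\le D$. If no constant $C$ works, there is a sequence as in Section \ref{sec:approx} in which no family has this structure. Take $T$ from Proposition \ref{prop:approx}. As $\A(T)\neq\emptyset$, we have $r\le s$. Put $L=[\ell]\setminus T$.

\medskip\noindent\textbf{Case 1:} $L\ne\emptyset$.\smallskip

For $i\in L$ we have $D\le d_i\le a_r^-+o(D)$. Hence $a_r^-\sim D$, and $|\Omega|\ge cD$ by (B1). If $|L|=1$, then $\ell\le t+2r+2$, and
\[
D\ge h(r,2)=a_r^-+\binom{t+2r}{r+1}\binom{n-t-2r-2}{s-r-1}\ge a_r^-+\frac{|\Omega|}2,
\]
a contradiction. So $|L|\ge2$.

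By (B2) and \eqref{eq:D}, $a_r\ge cM$. Then \eqref{eq:ratio} gives $r\le Cp(t+r)$, so $(T,i)$ is good in regime (I). It is good in the other regimes by Proposition \ref{prop:approx}. Since $\ell\le t+2r+|L|$, all points of $L$ have degree at least $D\ge h(r,|L|)$. Lemma \ref{lem:exact} gives the required structure.

\medskip\noindent\textbf{Case 2:} $[\ell]\subset T$.\smallskip

Then $r\ge1$, and we are not in regime (III). We have $a_r^+\le D\le d_\ell\le a_r^++o(D)$. Put $L'=\{1,2\}$ and $T'=T\setminus L'$, so that $\A(T)=\HH(T',L')$.

\smallskip\noindent\textbf{Subcase 2.1:} Regime (II), or regime (I) with $r\le p^{1/4}(t+r)$. For $i\in L'$ we have $|\Omega|\ge cD$, so $(T,i)$ is good. Let $\EE$ consist of the members of $\F\setminus\A(T)$ through $i$. As $d_i\ge a_r^+$, at most $|\EE|$ members of $\A(T)$ through $i$ are missing from $\F$. If $\EE\ne\emptyset$, then Lemma \ref{lem:expand} with $\delta=|\EE|/|\Omega|$ gives $|\EE|=o(|\EE|)$. So $\EE=\emptyset$, and $\F$ and $\HH(T',L')$ have the same members meeting $L'$.

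\smallskip\noindent\textbf{Subcase 2.2:} Regime (I) with $r>p^{1/4}(t+r)$. If $r\ge2$, two applications of \eqref{eq:ratio} give $a_r=O(p^{3/2}M)=o(D)$, contrary to $a_r^+\sim D$. So $r=1$, $|T'|=t$ and $t+1<p^{-1/4}$. For $i\in L'$, the family $\Omega$ of the pair $(T',i)$ has size
\[
\binom{n-t-1}{s-1}\ge\frac{a_1^+}{t+1}\ge(1-o(1))\,p^{1/4}D.
\]
Thus $(T',i)$ is good, and $|\F\setminus\HH(T',L')|=O(\sqrt p\,D)=o(|\Omega|)$. Both points of $L'$ have degree at least $a_1^+=h(0,2)$, so Lemma \ref{lem:exact} applies to $T'$ and $L'$.

In every case some family in the sequence has the required structure. This contradiction proves the theorem. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor:FW}.}
For a large absolute constant $c$ and $n>ckt$, Theorem \ref{thm:main} applies with $\eps=1$. We must show $h(r,m)\le b:=\binom{n-t-1}{s-1}$ whenever $2r+m\ge s+2$. For $r=0$ equality holds, as the last term of \eqref{eq:h} vanishes.

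Let $r\ge1$, $y=s/(n-t)$ and $z=9ty\le18s/(ck)$. We use
\[
\binom{t+2r}{r}\le(9t)^r,\qquad\binom{t+2r}{r+1}\le(9t)^{r+1},\qquad\binom{n-t-1-j}{s-1-j}\le y^jb.
\]
The sum in \eqref{eq:h} is at most $\binom{t+2r}{r}\binom{n-t-r-1}{s-r-1}\le z^rb$. The last term is at most $(9t)^{r+1}y^{r+m-2}b$. If $m\ge3$, this is at most $z^{r+1}b$. If $m=2$, then $s\le2r$, and it is at most $9tz^rb\le18r(18/c)^rb$. For $c\ge1000$ the total is less than $b$. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor:HR}.}
Let $t=1$. The function $h(r,m)$ is non-increasing in $m$, and $h(0,\ell)$ is the right side of \eqref{eq:FW1}. By Theorem \ref{thm:main}, it suffices to show $h(r,m)\le\binom{n-2}{k-2}$ for $r\ge1$ and $2r+m\ge\ell$. If $n\ge16k$, then
\[
h(r,m)\le a_{r+1}\le\binom{2r+3}{r+2}\binom{n-r-2}{k-r-2}\le\Bigl(\frac{16k}{n}\Bigr)^r\binom{n-2}{k-2}\le\binom{n-2}{k-2}.
\]
For the second assertion it remains to consider sequences with $\ell\to\infty$ and $k/n\to p_*\in[1/16,1/2)$. If $r\to\infty$, then $h(r,m)\le a_{r+1}=o(\binom nk)$. If $r$ is constant, then $m\to\infty$, and $h(r,m)/\binom{n-1}{k-1}$ tends to the left side of \eqref{eq:maj}. In both cases $h(r,m)<\binom{n-2}{k-2}$ eventually. \qed

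\section{Concluding Remarks}\label{sec:conc}

Theorem \ref{thm:main} leaves out two ranges of parameters. The first is $n=(1+o(1))(2k-t)$. For $n=2k-t+1$, a family $\F$ is $t$-intersecting exactly when the family $\G$ of its complements is intersecting, and $d_n(\F)=|\G|-d_1(\G)$ is the diversity of $\G$. So this range contains the maximum diversity problem for intersecting families.

In the second range both $\ell$ and $n/(k-t)$ are bounded. Here the formula can fail, as one sees by extending a construction that Huang and Rao \cite{HR} gave for $k=4$.

\begin{exam}
Let $t=1$, $n=3k$ and $k\to\infty$. Take all $k$-sets whose trace on $[6]$ has at least four points or is a block of the $2$-$(6,3,2)$ design. This family is intersecting, and $d_6\sim\frac{91}{243}\binom{n-1}{k-1}$. On the other hand, $D(n,k,1,6)=h(0,5)\sim\frac{83}{243}\binom{n-1}{k-1}$.
\end{exam}

\begin{que}
For fixed $t$ and $\ell$, and $k/n\to p\in(0,1/2)$, what is the limit of $\max_\F d_\ell(\F)/\binom{n-1}{k-1}$?
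\end{que}

Our argument does not give useful numerical constants. In particular it does not identify the smallest $C$ in Corollary \ref{cor:HR}, which Huang and Rao also asked for. Frankl and Wang \cite{FW} observed that $\A([5])$ violates \eqref{eq:FW1} for $\ell=4$ and $n<4k-4$, so $C\ge4$. By the second part of Corollary \ref{cor:HR}, only finitely many values of $\ell$ are relevant to the following question.

\begin{que}
Does \eqref{eq:FW1} hold for all $2\le\ell\le k$ and all $n\ge4k$?
\end{que}

\end{document}
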